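\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[pdfusetitle]{hyperref}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\fm{\mathfrak m}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Equidissections of special polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove Stein's conjecture that a polygon cannot be cut into an odd
  number of triangles of equal area if its sides in each direction sum
  to zero. The proof reduces piecewise linear functions modulo a prime.
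  It extends to polytopes whose dimension is a prime power, where the
  result is sharp, and to translation surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P\subset\R^2$ be a polygon, not necessarily convex. Orient its
boundary so that the interior lies to the left, and regard the sides as
vectors. Then $P$ is called \emph{special}, or \emph{balanced}, if
\begin{equation}\label{special-plane}
  \sum_{e\text{ a side parallel to }\ell} e=0
\end{equation}
for every line $\ell$. Centrally symmetric polygons and polyominoes are
examples. By a theorem of Hadwiger and Glur~\cite{HadwigerGlur:51}, the
special polygons are those that can be cut up and reassembled into a
square using translations alone. An \emph{equidissection} of $P$ is a
dissection into triangles of equal area, which need not meet side to
side, and its \emph{size} is the number of triangles.

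Monsky~\cite{Monsky:70} proved that a square has no equidissection of
odd size, by extending the $2$-adic valuation to $\R$.
Mead~\cite{Mead:79} found the analogue for the $d$-dimensional cube,
where every size is a multiple of $d!$. Monsky's theorem was later
extended to centrally symmetric polygons~\cite{Monsky:90} and to
polyominoes~\cite{Stein:99,Praton:02}, and in 2000
Stein~\cite{Stein:00} conjectured that it holds for every special
polygon. Rudenko confirmed this for lattice polygons of odd
area~\cite{Rudenko:13}, and then for all dissections whose vertices have
rational coordinates~\cite{Rudenko:14}. These are the strongest results
known to us, and they leave the general case open.

The purpose of this note is to prove the conjecture, together with a
version in higher dimensions. Condition~\eqref{special-plane} extends to
polytopes in $\R^d$, as we explain in Section~\ref{sec:piecewise}.
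Suppose that $d$ is a power of a prime $p$, and that a special polytope
is cut into simplices which occupy fractions $a_1$,~\ldots,~$a_N$ of its
volume. Our main result, Theorem~\ref{main}, asserts that
\begin{equation}\label{one-over-p}
  1/p\in\Z[a_1,\dots,a_N].
\end{equation}
For an equidissection this means that $p$ divides $N$, and the case
$d=p=2$ is Stein's conjecture. No assumption is made on the coordinates
of the vertices.

The method has a parallel in the work of Bahri, Franz and
Ray~\cite{BahriFranzRay:09} on weighted projective spaces. They represent
an integral equivariant cohomology class by a piecewise polynomial, so
that the divisibility of a product can be tested cone by cone, and they
carry out the test one prime at a time. We treat the volume of a simplex
as the top power of its piecewise linear support function.
In characteristic $p$ that power is additive on each cone, and so the
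volume depends only on the edges. The difficulty is that the simplices of
a real dissection share no lattice, and hence no reduction modulo $p$.
Like Rudenko~\cite{Rudenko:14}, we attach a lattice to each simplex. The
main new step, Proposition~\ref{reduction}, allows us to reduce with
respect to each of these lattices in turn, because all simplices that
belong to other lattices then drop out.

Two applications follow. In Section~\ref{sec:recognising} we show that
the theorem covers zonotopes in every prime power dimension, and all
centrally symmetric polytopes in dimension $2^t$. We also determine, for
every $d$, the greatest common divisor of the sizes of equidissections
of special polytopes. In Section~\ref{sec:surfaces} we prove that no
translation surface has an equidissection of odd size.

The proofs use no equivariant cohomology. Background on equidissections
may be found in \cite[Ch.~5]{SteinSzabo:94}, and on translation
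invariants of polytopes in \cite{Sah:79}.

\section{From dissections to piecewise linear functions}
\label{sec:piecewise}

Fix a field $F$ and an integer $d\ge1$. A \emph{simplex} in $F^d$ is a
sequence $T=(v_0,\dots,v_d)$ of affinely independent points, and we put
\begin{equation}
  \det T=\det(v_1-v_0,\dots,v_d-v_0).
\end{equation}
Permuting the vertices multiplies $\det T$ by the sign of the
permutation. A \emph{flag} is a chain $U=(U_1\subset\dots\subset U_d)$ of
linear subspaces with $\dim U_j=j$, and we set $U_0=0$. Every ordered
basis spans a flag. Given a permutation $\sigma$ of $\{0,\dots,d\}$, we
write $U(T,\sigma)$ for the flag spanned by
\begin{equation}
  v_{\sigma(1)}-v_{\sigma(0)},\ \dots,\ v_{\sigma(d)}-v_{\sigma(0)}.
\end{equation}
The \emph{edge sum} of $T$ along a flag $U$ is the vector
\begin{equation}\label{edge-sum}
  H_U(T)=\sum_{\sigma\,:\,U(T,\sigma)=U}\sgn(\sigma)\,v_{\sigma(0)}.
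\end{equation}
It vanishes for all but finitely many $U$. Exchanging $\sigma(0)$ with
$\sigma(1)$ preserves $U(T,\sigma)$ and reverses the sign. Therefore the
signs in \eqref{edge-sum} add up to zero, and $H_U(T)$ is unchanged by
translations of $T$.

\begin{remark}
  The support function of a real simplex is piecewise linear on its
  normal fan, and its pieces are the vertices $v_i$, viewed as linear
  forms. The edge sums record the jumps of this function across the
  walls of the fan; they are the classical Hadwiger invariants associated
  with edges~\cite{Sah:79}. For a lattice simplex, the support function
  is an equivariant cohomology class of a toric variety, and the degree
  of its $d$-th power is $|\det T|$. For instance, the Courant function
  $(0,-6x,-4y,-3z)$ of \cite[\S4]{BahriFranzRay:09} gives $|\det T|=72$,
  which is the coefficient in the relation $c_1^3=72c_3$ for
  $\mathbb P(1,2,3,4)$.
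\end{remark}

When $F=\R$ we identify a simplex with its convex hull, and order its
vertices so that $\det T=d!\vol T>0$. Two such orderings give the same
edge sums. A \emph{dissection} of a set $P\subset\R^d$ is a finite,
nonempty family of simplices that have disjoint interiors and union $P$.
We call $P$ a \emph{polytope} if it has a dissection, so that $P$ need be
neither convex nor connected.

Let $1_P$ be the indicator function of a polytope $P$. For a basis
$u=(u_1,\dots,u_d)$ and a point $v$ of $\R^d$, define
\begin{equation}\label{multiplicity}
  m_u(P,v)=\sum_{\epsilon\in\{\pm1\}^d}\epsilon_1\cdots\epsilon_d\,
  \lim_{t\downarrow0}1_P\bigl(v+\epsilon_1t\,u_1+\epsilon_2t^2u_2+\dots+
  \epsilon_dt^du_d\bigr).
\end{equation}
Suppose that $\lambda$ is an affine function with linear part
$\lambda'\ne0$. For small $t>0$, its sign on the curve in
\eqref{multiplicity} is that of the first non-zero term of the sequence
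\begin{equation}\label{lex}
  \lambda(v),\ \epsilon_1\lambda'(u_1),\ \dots,\ \epsilon_d\lambda'(u_d).
\end{equation}
Thus the curve avoids any given finite set of hyperplanes for small $t$.
It follows that the limits exist, and that $m_u(P,v)$ is additive under
dissections.

\begin{lemma}\label{additivity}
  Let $T_1$,~\ldots,~$T_N$ be a dissection of $P$, and let $U$ be the
  flag spanned by a basis $u$ of positive determinant. Then $m_u(P,v)$
  vanishes for all but finitely many $v$, and
  \begin{equation}\label{edge-sum-P}
    \sum_v m_u(P,v)=0,\qquad
    \sum_v m_u(P,v)\,v=\sum_{i=1}^N H_U(T_i).
  \end{equation}
\end{lemma}

\begin{proof}
  By additivity we may assume that $P$ is a simplex $T=(v_0,\dots,v_d)$.
  It then suffices to show that $m_u(T,v)=\sgn(\sigma)$ if
  $v=v_{\sigma(0)}$ and $U(T,\sigma)=U$ for some (necessarily unique)
  $\sigma$, and that $m_u(T,v)=0$ otherwise.

  Let $\lambda_0$,~\ldots,~$\lambda_d$ be the barycentric coordinates of
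  $T$, and let $j(i)\in\{0,\dots,d\}$ be the position of the first
  non-zero term of \eqref{lex} for $\lambda=\lambda_i$. The value $0$ is
  attained, because $\sum_i\lambda_i(v)=1$. If some value $l\ge1$ is not
  attained, then the limit in \eqref{multiplicity} is independent of
  $\epsilon_l$, and $m_u(T,v)=0$.

  Otherwise $j$ is a permutation, with inverse $\sigma$ say. This happens
  precisely when $v+U_l$ is the affine hull of
  $v_{\sigma(0)}$,~\ldots,~$v_{\sigma(l)}$ for every $l\ge0$; in other
  words, when $v=v_{\sigma(0)}$ and $U(T,\sigma)=U$. In this case exactly
  one of the curves enters $T$, namely the one for which each
  $\epsilon_l$ is the sign of $\lambda'_{\sigma(l)}(u_l)$. The numbers
  $\lambda'_{\sigma(l)}(u_l)$ are the diagonal entries of the triangular
  matrix that expresses $u$ in the basis
  $(v_{\sigma(l)}-v_{\sigma(0)})_{l\ge1}$. The latter basis has
  determinant $\sgn(\sigma)\det T$, so
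  $\epsilon_1\cdots\epsilon_d=\sgn(\sigma)$.
\end{proof}

The first equation in \eqref{edge-sum-P} holds for every basis, since
replacing $u_1$ by $-u_1$ only changes the sign of $m_u$. The second shows
that $H_U(P)=\sum_iH_U(T_i)$ does not depend on the dissection. We call
$P$ \emph{special} if
\begin{equation}
  H_U(P)=0\qquad\text{for all flags $U$.}
\end{equation}
For a triangle in the plane, $-H_U(T)$ is the anticlockwise side parallel
to $U_1$, or zero if there is none. When we sum over a dissection, the
segments in the interior of $P$ cancel. So $-H_U(P)$ is the left-hand
side of \eqref{special-plane} for $\ell=U_1$, and the two definitions
agree.

We now express $\det T$ in terms of the linear pieces $v_i$, over an
arbitrary field $F$. Let $\xi_1$,~\ldots,~$\xi_d$ be indeterminates, and
let $\xi$ be the linear form on $F(\xi_1,\dots,\xi_d)^d$ that has them as
coefficients. If $u\in F^d$ is non-zero then so is $\xi(u)$, and we write
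$u^*=u/\xi(u)$. Choose once and for all a non-zero vector $g(W)$ in every
non-zero subspace $W\subset F^d$, and associate to each flag $U$ the
rational function
\begin{equation}
  r_U=\det\bigl(g(U_1)^*,\dots,g(U_d)^*\bigr).
\end{equation}

\begin{lemma}\label{barycentric}
  For any basis $u_1$,~\ldots,~$u_d$ of $F^d$ we have that
  \begin{equation}
    \det(u_1^*,\dots,u_d^*)=\sum_\tau\sgn(\tau)\,r_{U(\tau)},
  \end{equation}
  where $\tau$ ranges over the permutations of $\{1,\dots,d\}$, and
  $U(\tau)$ is the flag spanned by
  $u_{\tau(1)}$,~\ldots,~$u_{\tau(d)}$.
\end{lemma}

\begin{proof}
  For a nonempty set $I=\{i_1<\dots<i_n\}$ of indices, put
  $\omega_I=u_{i_1}^*\wedge\dots\wedge u_{i_n}^*$ and
  $b_I=g(\lin\{u_i:i\in I\})^*$, and let $\omega_\emptyset=1$. Then
  $b_I=\sum_{i\in I}c_iu_i^*$ for certain $c_i$, and applying $\xi$ shows
  that $\sum_ic_i=1$. Hence
  \begin{equation}
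    \sum_{l=1}^n(-1)^{n-l}\,\omega_{I\setminus\{i_l\}}\wedge b_I
    =\sum_{l=1}^nc_{i_l}\,\omega_I=\omega_I.
  \end{equation}
  Starting from $I=\{1,\dots,d\}$ and using this relation $d$ times, we
  obtain
  \begin{equation}
    \omega_{\{1,\dots,d\}}=\sum_\tau\sgn(\tau)\,
    b_{\{\tau(1)\}}\wedge b_{\{\tau(1),\tau(2)\}}\wedge\dots\wedge
    b_{\{1,\dots,d\}},
  \end{equation}
  which is the assertion.
\end{proof}

\begin{proposition}\label{frobenius}
  Suppose that $F$ has characteristic $p$, and that $d$ is a power of
  $p$. Then every simplex $T$ in $F^d$ satisfies
  \begin{equation}\label{det-from-edges}
    \det T=(-1)^d\sum_U\xi\bigl(H_U(T)\bigr)^d\,r_U,
  \end{equation}
  and the right-hand side is an additive function of the family of edge
  sums.
\end{proposition}

\begin{proof}
  The elements $x_i=\xi(v_i)$ are distinct. Comparing leading
  coefficients in the Lagrange interpolation formula for $x^d$ gives
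  \begin{equation}
    \sum_{i=0}^d\frac{x_i^d}{\prod_{j\ne i}(x_i-x_j)}=1.
  \end{equation}
  The basis $(v_j-v_i)_{j\ne i}$ has determinant $(-1)^i\det T$, so we
  deduce that
  \begin{equation}\label{localisation}
    (-1)^d\det T=\sum_{i=0}^d(-1)^i\,x_i^d\,
    \det\bigl((v_j-v_i)^*\bigr)_{j\ne i}.
  \end{equation}
  Now apply Lemma~\ref{barycentric} to each of these bases. A reordering
  $\tau$ of the $i$-th basis corresponds to a permutation $\sigma$ with
  $\sigma(0)=i$ and $\sgn(\sigma)=(-1)^i\sgn(\tau)$. Therefore
  \begin{equation}
    (-1)^d\det T=\sum_\sigma\sgn(\sigma)\,
    \xi\bigl(v_{\sigma(0)}\bigr)^d\,r_{U(T,\sigma)}.
  \end{equation}
  By our hypotheses, the map $v\mapsto\xi(v)^d$ is additive. Collecting
  the terms that belong to the same flag completes the proof.
\end{proof}

\begin{remark}
  Equation~\eqref{localisation} is the volume formula of
  Brion~\cite{Brion:88} and Lawrence~\cite{Lawrence:91} in the case of a
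  simplex. Topologically, it computes the $d$-th power of the support
  function by localisation at the fixed points. For lattice polytopes,
  the fact that normalised volume is Minkowski additive modulo $p$ in
  dimension $p^t$ was observed by Haase, Hertrich and
  Loho~\cite{HaaseHertrichLoho:23} for $p=2$, and by Averkov, Hojny and
  Merkert~\cite{AverkovHojnyMerkert:25} in general.
  Proposition~\ref{frobenius} is a form of that observation which makes
  sense over any field of characteristic $p$.
\end{remark}

\section{Reduction of the edge sums}\label{sec:reduction}

From now on $d\ge2$. Let $\cO$ be a valuation ring of a field $K$, with
maximal ideal $\fm$ and residue field $k$. The valuation need not be
discrete. We shall use only the property that any finite subset of $K$
has a \emph{largest} member $a$, meaning that the whole subset lies in
$a\cO$.

A \emph{lattice} $L\subset K^n$ is the $\cO$-span of a basis of $K^n$. It
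is \emph{unimodular} if the determinant of the basis is a unit in $\cO$.
If one unimodular lattice contains another, then they are equal. We write
$\bar L=L/\fm L$, and $\bar w\in\bar L$ for the class of $w\in L$.

Dividing a non-zero vector by its largest coordinate with respect to a
basis of $L$ moves it into $L\setminus\fm L$. The result may then replace
the corresponding basis vector. Repeating this step, we see that every
subspace $W\subset K^n$ is spanned by part of a basis of $L$. So the image
$\bar W$ of $W\cap L$ in $\bar L$ has the same dimension as $W$, and every
flag $U$ in $K^n$ \emph{reduces} to a flag $\bar U$ in $\bar L$.

The following fact is familiar from the theory of modular symbols
(compare \cite{AshRudolph:79}); we include a proof.

\begin{lemma}\label{apartment}
  Let $\Lambda\subset K^n$ be a lattice, where $n\ge3$. Let
  $w_1$,~\ldots,~$w_n\in\Lambda\setminus\fm\Lambda$ be a basis of $K^n$
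  such that $\bar w_1$,~\ldots,~$\bar w_n$ are linearly dependent, and
  let $\cW$ be a flag in $\bar\Lambda$. Then $\sum_\sigma\sgn(\sigma)=0$,
  where the sum is over all permutations $\sigma$ for which the flag
  spanned by $w_{\sigma(1)}$,~\ldots,~$w_{\sigma(n)}$ reduces to $\cW$.
\end{lemma}

\begin{proof}
  Let $B$ be the order complex of the poset of non-zero proper subspaces
  of $\bar\Lambda$. It has dimension $n-2$, and its top-dimensional
  simplices are the flags. Let $S$ be the order complex of the poset of
  nonempty proper subsets of $\{1,\dots,n\}$. It is an $(n-2)$-sphere,
  with fundamental cycle
  \begin{equation}
    z=\sum_\sigma\sgn(\sigma)\,\bigl(\{\sigma(1)\}\subset\dots\subset
    \{\sigma(1),\dots,\sigma(n-1)\}\bigr).
  \end{equation}
  Define order-preserving maps, and hence simplicial maps $S\to B$, by
  \begin{equation}
    f(I)=\overline{\lin\{w_i:i\in I\}}\qquad\text{and}\qquad
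    f'(I)=\lin\{\bar w_i:i\in I\}.
  \end{equation}
  The sum in question is the coefficient of $\cW$ in the cycle $f_*z$.

  Since $f'(I)\subset f(I)$ for all $I$, the two maps are
  homotopic~\cite[\S1.3]{Quillen:78}. All the subspaces $f'(I)$ lie in
  the proper subspace spanned by $\bar w_1$,~\ldots,~$\bar w_n$, so $f'$
  takes values in a cone and is null-homotopic. Thus $f_*z$ is a
  boundary. But $B$ has no simplices of dimension $n-1$, and so $f_*z=0$.
\end{proof}

For a simplex $T=(v_0,\dots,v_d)$ in $K^d$, let $L(T)$ be the lattice
spanned by its edge vectors. It is unimodular if and only if $\det T$ is
a unit. If $L(T)=L$, then reducing the vertices of $T-v_0$ gives a simplex
$\bar T$ in $\bar L$.

Given any lattice $L\subset K^d$ and any flag $\cU$ in $\bar L$, we gather
the edge sums along all flags that reduce to $\cU$, and write
\begin{equation}
  H_{L,\cU}(T)=\sum_{U\,:\,\bar U=\cU}H_U(T).
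\end{equation}
The individual terms need not lie in $L$.

\begin{proposition}\label{reduction}
  Let $L$ be unimodular, and let $T$ be a simplex with $\det T\in\cO$.
  Then $H_{L,\cU}(T)$ lies in $L$. Its class in $\bar L$ is
  $H_\cU(\bar T)$ if $L(T)=L$, and is zero otherwise.
\end{proposition}

\begin{proof}
  By definition we have that
  \begin{equation}\label{gathered}
    H_{L,\cU}(T)=\sum_{\sigma\in\Sigma}\sgn(\sigma)\,v_{\sigma(0)},
  \end{equation}
  where $\Sigma$ is the set of permutations for which $U(T,\sigma)$
  reduces to $\cU$. Translating $T$ changes neither $\Sigma$ nor the sum.

  Suppose first that $L(T)=L$. We may assume that $v_0=0$, so that all
  the vertices lie in $L$. For each $\sigma$, the vectors
  $v_{\sigma(j)}-v_{\sigma(0)}$ with $j\ge1$ form a basis of $L$. Hence
  $U(T,\sigma)$ reduces to $U(\bar T,\sigma)$, and \eqref{gathered}
  reduces to $H_\cU(\bar T)$.

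  Now suppose that $L(T)\ne L$. Partition $\Sigma$ according to the coset
  $v_{\sigma(0)}+\fm L$. If the signs in each part add up to zero, then
  \eqref{gathered} is a sum of differences of points that are congruent
  modulo $\fm L$, and we are done. So fix one part. After translating
  $T$, we may assume that it is
  \begin{equation}
    \Sigma_0=\{\,\sigma\in\Sigma:v_{\sigma(0)}\in\fm L\,\}.
  \end{equation}

  Consider the unimodular lattice $\Lambda=\cO\oplus L$ in $K^{d+1}$, and
  choose scalars $c_i$ such that $w_i=c_i\,(1,v_i)$ lies in
  $\Lambda\setminus\fm\Lambda$. Inspecting the first coordinate shows
  that $c_i\in\cO$. For any permutation $\sigma$ and any $0\le j\le d$,
  we have that
  \begin{equation}
    W_j=\lin\{w_{\sigma(0)},\dots,w_{\sigma(j)}\}
    =K\,(1,v_{\sigma(0)})+\bigl(0\oplus U(T,\sigma)_j\bigr).
  \end{equation}
  The line $W_0$ reduces to $k\oplus0$ if and only if
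  $v_{\sigma(0)}\in\fm L$. In that case $\bar W_j$ contains
  $k\oplus\overline{U(T,\sigma)_j}$, and the two spaces agree because they
  have the same dimension. Hence $\Sigma_0$ consists of those $\sigma$
  for which the flag $(W_0\subset\dots\subset W_d)$ reduces to
  $(k\oplus\cU_0\subset\dots\subset k\oplus\cU_d)$.

  By Lemma~\ref{apartment}, it remains to check that the $\bar w_i$ are
  linearly dependent. If they were not, then
  \begin{equation}
    \det(w_0,\dots,w_d)=c_0\cdots c_d\,\det T
  \end{equation}
  would be a unit. Every factor on the right lies in $\cO$, so all of
  them would be units. Then each $v_i$ would lie in $L$, and $L(T)$ would
  be a unimodular lattice inside $L$. This contradicts $L(T)\ne L$.
\end{proof}

\begin{proposition}\label{valued}
  Suppose that $k$ has characteristic $p$, and that $d$ is a power of
  $p$. Let $T_1$,~\ldots,~$T_N$ be simplices in $K^d$ such that
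  $\det T_i\in\cO$ for all $i$, and $\sum_iH_U(T_i)=0$ for all flags
  $U$. Then
  \begin{equation}\label{lattice-by-lattice}
    \sum_{i\,:\,L(T_i)=L}\det T_i\in\fm
  \end{equation}
  for every unimodular lattice $L$, and consequently
  $\sum_{i=1}^N\det T_i\in\fm$.
\end{proposition}

\begin{proof}
  Fix $L$, and a flag $\cU$ in $\bar L$. Summing the hypothesis over all
  $U$ that reduce to $\cU$ gives $\sum_iH_{L,\cU}(T_i)=0$. By
  Proposition~\ref{reduction}, it follows that
  \begin{equation}\label{reduced-special}
    \sum_{i\,:\,L(T_i)=L}H_\cU(\bar T_i)=0
  \end{equation}
  in $\bar L$. Identify $\bar L$ with $k^d$ by means of a basis of $L$
  that has determinant $1$. Then $\det\bar T_i$ is the residue of
  $\det T_i$ whenever $L(T_i)=L$. Since \eqref{reduced-special} holds for
  every $\cU$, Proposition~\ref{frobenius} shows that these residues add
  up to zero. This proves \eqref{lattice-by-lattice}.

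  Each simplex whose determinant is a unit occurs in
  \eqref{lattice-by-lattice} for exactly one $L$, and all other
  determinants lie in $\fm$. The last assertion follows.
\end{proof}

\begin{theorem}\label{main}
  Let $d\ge2$ be a power of a prime $p$, and let $T_1$,~\ldots,~$T_N$ be
  a dissection of a special polytope $P\subset\R^d$. Put
  $a_i=\vol T_i/\vol P$. Then $1/p$ lies in the ring $\Z[a_1,\dots,a_N]$.
  If the simplices have equal volume, then $p$ divides $N$.

  In particular, no special polygon can be cut into an odd number of
  triangles of equal area.
\end{theorem}

\begin{proof}
  A dilation multiplies all edge sums by the same factor. So we may
  rescale $P$ to have volume $1/d!$, and then $\det T_i=a_i$.

  Suppose that $p$ is not invertible in $A=\Z[a_1,\dots,a_N]$. Then it
  lies in a prime ideal $\mathfrak p$ of $A$. By Chevalley's extension
  theorem \cite[Thm.~10.2]{Matsumura:86}, there is a valuation ring $\cO$
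  of $\R$ such that $A\subset\cO$ and $\fm\cap A=\mathfrak p$. Its
  residue field has characteristic $p$, so Proposition~\ref{valued}
  applies with $K=\R$. It gives $1=a_1+\dots+a_N\in\fm$, which is absurd.

  If all the $a_i$ are equal then $A=\Z[1/N]$, and this ring contains
  $1/p$ only when $p$ divides $N$.
\end{proof}

For the square, \eqref{one-over-p} is the general form of Monsky's
theorem given in \cite{Monsky:70}.

\section{An example}\label{sec:example}

Several lattices can occur in even the simplest equidissections, and the
simplices that belong to one of them need not form a special polytope.
To see how Proposition~\ref{reduction} deals with this, take $K=\Q$ and
$\cO=\Z_{(2)}$, and cut the rectangle $[0,2]\times[0,1]$ into the
triangles
\begin{subequations}
\begin{gather}
  T_1=\bigl((0,0),(1,0),(0,1)\bigr),\qquad
  T_2=\bigl((1,0),(2,0),(0,1)\bigr),\\
  T_3=\bigl((2,0),(2,\tfrac12),(0,1)\bigr),\qquad
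  T_4=\bigl((2,\tfrac12),(2,1),(0,1)\bigr).
\end{gather}
\end{subequations}
All four have determinant $1$. The first two have lattice $L=\cO^2$,
whereas the last two have lattice $2\cO\oplus\frac12\cO$.

The sides of $T_4$ are
\begin{equation}
  (0,\tfrac12),\qquad(-2,0),\qquad(2,-\tfrac12).
\end{equation}
The first and third do not lie in $L$. However, the lines that they span
both reduce to the vertical line in $\bar L$, and their sum $(2,0)$ lies
in $2L$. The second side is in $2L$ already. All three sides of $T_3$
span lines that reduce to the vertical, and their sum is zero. So neither
$T_3$ nor $T_4$ contributes anything in $\bar L$.

The union of $T_1$ and $T_2$ is a triangle with sides $(2,0)$, $(-2,1)$
and $(0,-1)$, and it is not special. Modulo $2$ the first side vanishes,
while the other two become parallel and cancel. This is
equation~\eqref{reduced-special}, and it forces the number of triangles
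with lattice $L$ to be even.

The hypothesis $\det T\in\cO$ is essential in
Proposition~\ref{reduction}. The triangle with vertices $(0,0)$,
$(\frac12,0)$ and $(0,1)$ has determinant $\frac12$, so its lattice is not
$L$. Only its side $(0,-1)$ spans a line that reduces to the vertical,
and this side does not vanish in $\bar L$.

\section{Recognising special polytopes}\label{sec:recognising}

Edge sums are additive and invariant under translation. So a polytope is
special if it can be cut up and reassembled by translations into a union
of special polytopes with disjoint interiors. Moreover, for any linear
automorphism $h$ of $\R^d$, definition \eqref{edge-sum} gives
\begin{equation}\label{equivariance}
  H_{hU}(hP)=\sgn(\det h)\,h\,H_U(P),
\end{equation}
where the sign arises from reordering the vertices. Affine images of
special polytopes are therefore special.

\begin{proposition}\label{examples}
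  The following polytopes in $\R^d$ are special:
  \begin{enumerate}
  \item products of two polytopes of positive dimension;
  \item zonotopes, and all other polytopes that can be cut into
    parallelepipeds;
  \item centrally symmetric polytopes, when $d$ is even.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Consider a product $P'\times P''$ in $\R^{d'}\times\R^{d''}$, and write
  $\pi'$ and $\pi''$ for the projections. Let $u$ be a basis of positive
  determinant, spanning the flag $U$. The set $J'$ of indices $j$ with
  $\pi'(u_j)\notin\pi'(U_{j-1})$ has $d'$ elements, and the corresponding
  vectors $\pi'(u_j)$ form a basis $u'$ of $\R^{d'}$. Define $J''$ and
  $u''$ similarly.

  If the affine function $\lambda$ factors through $\pi'$, then the first
  non-zero term of \eqref{lex} is either $\lambda(v)$ or has its index in
  $J'$. The same holds for $\pi''$ and $J''$. So the limit in
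  \eqref{multiplicity} is the product of the limits for $(P',u')$ and
  $(P'',u'')$, taken with the signs $\epsilon_j$ for $j\in J'$ and
  $j\in J''$ respectively. If some index lies in neither set, then
  $m_u(P'\times P'',v)$ vanishes for all $v$. Otherwise the two sets are
  complementary, and
  \begin{equation}
    m_u\bigl(P'\times P'',(v',v'')\bigr)=
    m_{u'}(P',v')\,m_{u''}(P'',v'').
  \end{equation}
  By Lemma~\ref{additivity}, each factor on the right sums to zero over
  its argument. Multiplying by $(v',v'')$ and summing therefore gives
  $H_U(P'\times P'')=0$, which proves~(1).

  A parallelepiped is an affine image of a product, and every zonotope
  can be cut into parallelepipeds~\cite{Shephard:74}. This proves~(2).
  For~(3), take $h=-1$ in \eqref{equivariance}. It fixes every flag and
  has determinant $1$, so $H_U(P)=H_U(-P)=-H_U(P)$.
\end{proof}

Thus the size of any equidissection of a three-dimensional zonotope is a
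multiple of $3$. Likewise, a centrally symmetric polytope in dimension
$2^t\ge2$ has no equidissection of odd size, which extends the planar
theorem of \cite{Monsky:90}. We now show that neither the hypothesis on
$d$ nor the modulus $p$ in Theorem~\ref{main} can be improved.

\begin{theorem}\label{sharp}
  Let $d\ge2$. The greatest common divisor of the sizes of all
  equidissections of special polytopes in $\R^d$ is $p$ if $d$ is a power
  of the prime $p$, and is $1$ otherwise.
\end{theorem}

\begin{proof}
  Write $\Delta^a$ for the standard simplex in $\R^a$. For $0<a<d$, the
  product $\Delta^a\times\Delta^{d-a}$ is special by
  Proposition~\ref{examples}, and its staircase triangulation consists of
  $\binom da$ simplices of determinant $1$. So the greatest common
  divisor divides each of these binomial coefficients.

  Let $q$ be any prime, and let $a$ be the highest power of $q$ that
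  divides $d$. By Lucas's theorem, $\binom da$ is not divisible by $q$.
  Hence $q$ can divide the greatest common divisor only if $a=d$. In that
  case it does so by Theorem~\ref{main}, but $q^2$ does not, because
  $\binom d{d/q}$ is divisible by $q$ exactly once.
\end{proof}

\begin{remark}
  For cubes, Mead's modulus $d!$ is larger than ours once $d\ge3$. It is
  not preserved by cutting and translating. Let $P$ be a disjoint union
  of translates of the prisms $\Delta^2\times[0,1]$ and
  $(-2\Delta^2)\times[0,\frac12]$. These can be cut into three and six
  tetrahedra of volume $\frac16$ respectively, so $P$ has an
  equidissection of size $9$. On the other hand, $-2\Delta^2$ is made up
  of one translate of $\Delta^2$ and three of $-\Delta^2$. After halving
  the first prism, we may therefore reassemble $P$ by translations into
  three rectangular boxes. We do not know whether Mead's modulus is valid
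  for all zonotopes.
\end{remark}

\section{Translation surfaces}\label{sec:surfaces}

A \emph{translation surface} $X$ is a closed surface obtained from
finitely many plane polygons by gluing their sides in pairs. Each pair is
glued by a translation, with the two polygons lying on opposite sides of
the seam. Away from finitely many cone points, $X$ has an atlas whose
transition maps are translations. Flat tori are the simplest examples,
and every positive genus occurs.

A \emph{triangle} in $X$ is the image of a continuous map from a plane
triangle $T$, which embeds the interior of $T$ in the complement of the
cone points and is a translation there in every chart. It determines $T$
up to translation. A dissection of $X$ is a finite family of triangles
that cover $X$ and whose open parts are disjoint. They may cross the
sides of the original polygons, so Monsky's colouring of the plane does
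not apply to them directly. Edge sums avoid this problem, because they
are invariant under translation.

\begin{theorem}\label{surfaces}
  If a translation surface of area $1$ is dissected into triangles of
  areas $a_1$,~\ldots,~$a_N$, then $1/2\in\Z[a_1,\dots,a_N]$. In
  particular, no translation surface has an equidissection of odd size.
\end{theorem}

\begin{proof}
  Choose corresponding triangles $T_1$,~\ldots,~$T_N$ in the plane,
  translated so as to be disjoint. Subdivide their sides at the preimages
  of all vertices and cone points. Each of the resulting segments in $X$
  is traversed twice by the anticlockwise boundaries of the triangles,
  once in each direction. Since the transition maps are translations, the
  two occurrences give opposite vectors in $\R^2$. The union of the $T_i$
  therefore satisfies \eqref{special-plane}, and Theorem~\ref{main}
  applies to it.
\end{proof}

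\end{document}
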